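\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mD}{\mathcal D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ltwo}{\mathscr L^2}
\newcommand{\hs}{\mathscr H^1}
\newcommand{\rd}{{\rm d}}
\newcommand{\im}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simplicity of the Klein-Gordon ground states]
{A short proof of the simplicity of the Klein-Gordon ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koppen, Tretter and Winklmeier proved that an eigenvalue at an edge of the
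spectral gap of the Klein-Gordon equation with an unbounded electric potential
is simple and has a strictly positive eigenfunction. We give a short,
self-contained proof, under weaker assumptions, by comparing an eigenfunction
$u$ with $H_0^{-1/2}|H_0^{1/2}u|$, where $H_0=-\Delta+m^2$. The only analytic
ingredients are the positivity of the kernel of $H_0^{-1/2}$ and the case of
equality in the triangle inequality.
\end{abstract}


\maketitle

\section{Introduction}

In units with $c=\hbar=1$, the wave function $\psi$ of a spinless particle of
mass $m>0$ in an electrostatic field on $\R^n$ obeys the Klein-Gordon equation
\[
  \Big(\frac{\partial}{\partial t}-\im V\Big)^2\psi+H_0\psi=0,
  \qquad H_0:=-\Delta+m^2,
\]
where the real-valued function $V$ is the product of the charge and the
electric potential. Stationary states $\psi=\e^{\im\la t}u$ lead to the
quadratic eigenvalue problem
\begin{equation}\label{eq:KG}
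  \big(H_0-(V-\la)^2\big)u=0,\qquad u\in\Ltwo(\R^n).
\end{equation}
If $\|VH_0^{-\frac12}\|<1$, the spectrum of \eqref{eq:KG} is real and has a
gap $(\nu_-,\nu_+)$ around $0$ (see \cite{LNT}, \cite{KTW}). An eigenvalue at
$\nu_-$ or $\nu_+$ is called a ground state. Its simplicity is due to
B.~Najman \cite{Naj} for bounded $V$. For unbounded $V$, M.~Koppen, C.~Tretter
and M.~Winklmeier \cite[Thm.~5.5]{KTW} showed that a ground state is simple
with a strictly positive eigenfunction. Our purpose is to reduce the proof of
their theorem to a few lines.

The difficulty lies in the kernel of the Schr\"odinger operator
$H_0-(V-\nu_\pm)^2$, whose potential may be very singular. In \cite{KTW} it is
handled by a theorem of W.G.~Faris \cite{Far} on form-bounded perturbations of
indecomposable operators, together with the Trotter product formula. A more
direct route is the variational one (see \cite[Thm.~11.8]{LL}, which applies
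to this potential, or the recent exposition \cite[Thm.~6.2]{Kre} for
Laplacians on domains). It has three steps. A chain rule in the Sobolev space
shows that the modulus $|u|$ of a minimiser is a minimiser. Hence $|u|$ solves
the differential equation. Finally, a Harnack inequality or a strong maximum
principle shows that $|u|$ does not vanish.

We need none of these steps, because we take the modulus of $H_0^{\frac12}u$
instead of that of $u$. The function
\begin{equation}\label{eq:idea}
  v:=H_0^{-\frac12}\big|H_0^{\frac12}u\big|
\end{equation}
lies in the form domain, has the same $H_0$-energy as $u$, and is strictly
positive, all by construction. Unless $u$ is a multiple of $v$, we have $v>|u|$
almost everywhere. As the potential $-(V-\nu_\pm)^2$ is non-positive, $v$ would
then have lower total energy than the ground state. Thus one comparison gives
both positivity and uniqueness.

The ideas behind this argument are classical. Taking moduli under a positive
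kernel is the Perron-Frobenius argument, carried over to integral operators by
R.~Jentzsch \cite{Jen} (see also \cite[Thm.~XIII.43]{RS}). The analogue
$(-\Delta)^{-1}|\Delta u|$ of \eqref{eq:idea} is a standard device for fourth
order problems, where $|u|$ is not an admissible test function (see e.g.\
\cite{vdV}, \cite{BN}). The substitution $f=H_0^{\frac12}u$ is of
Birman-Schwinger type and was used for \eqref{eq:KG} by M.~Langer and
C.~Tretter \cite{LT}. The elementary facts on quadratic pencils that we need
belong to the theory of strong damping begun by R.~Duffin \cite{Duf} (see
\cite[\S\S\,30,\,31]{Mar}), and their short proofs follow
\cite[Sect.~3]{KTW}. Our contribution is the observation that the single test
function \eqref{eq:idea} replaces all of the positivity theory above.

Section~\ref{sec:pencil} introduces the pencil and the numbers $\nu_\pm$, and
Section~\ref{sec:semi} excludes associated vectors. The main result,
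Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}; no result of
\cite{KTW} is assumed in its proof. Section~\ref{sec:ex} contains examples.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm
of the complex space $\Ltwo=\Ltwo(\R^n)$, $n\ge1$. The first order Sobolev
space is $\hs=\mD(H_0^{\frac12})$, so that $H_0^{\frac12}\colon\hs\to\Ltwo$ is
a bijection. A function is \emph{strictly positive} if it is $>0$ almost
everywhere. Let $T$ be an operator polynomial with constant domain $\mD_T$. A
number $\nu$ is an \emph{eigenvalue} of $T$ if $\ker T(\nu)\ne\{0\}$. It is
\emph{semi-simple} if there are no $u,w\in\mD_T$ with
\begin{equation}\label{eq:chain}
  u\neq0,\qquad T(\nu)u=0,\qquad T(\nu)w+T'(\nu)u=0,
\end{equation}
and \emph{simple} if, in addition, $\dim\ker T(\nu)=1$.

\section{The Klein-Gordon pencil and its form}
\label{sec:pencil}

In this section we give a meaning to \eqref{eq:KG} and state our two
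assumptions. Throughout, $V$ is the maximal operator of multiplication by a
real-valued measurable function on $\R^n$, and we suppose that
\begin{itemize}
\item[(A1)] $\hs\subset\mD(V)$.
\end{itemize}
For $\la\in\C$ and $u,w\in\hs$ we put
\[
  \ft(\la)[u,w]:=\big(H_0^{\frac12}u,H_0^{\frac12}w\big)
  -\big((V-\la)u,(V-\overline\la)w\big),\qquad
  \ft(\la)[u]:=\ft(\la)[u,u].
\]
This form is symmetric for real $\la$. We define the operator $T(\la)$ by
declaring that $T(\la)u=g$ if $u\in\hs$, $g\in\Ltwo$, and
$\ft(\la)[u,w]=(g,w)$ for all $w\in\hs$. When the form is closed and
sectorial, as it is in \cite{KTW}, this is the operator of the first
representation theorem \cite[Thm.~VI.2.1]{Kato} that is used there. Expanding
the square gives
\begin{equation}\label{eq:expand}
  \ft(\la)[u,w]=\ft(\mu)[u,w]+2(\la-\mu)\big((V-\mu)u,w\big)-(\la-\mu)^2(u,w),
  \quad \la,\mu\in\C.
\end{equation}
Since $Vu\in\Ltwo$ for $u\in\hs$, the domain $\mD_T$ of $T(\la)$ does not
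depend on $\la$, and $T$ is a quadratic polynomial with $T'(\la)=2(V-\la)$ on
$\mD_T$.

\begin{definition}
The form polynomial $\ft$ is \emph{strongly damped} if, for each
$u\in\hs\setminus\{0\}$, the polynomial $\la\mapsto\ft(\la)[u]$ has two real
zeros $p_-(u)<p_+(u)$. In this case we set
\[
  \nu_-:=\sup_{u\in\hs\setminus\{0\}}p_-(u),\qquad
  \nu_+:=\inf_{u\in\hs\setminus\{0\}}p_+(u).
\]
\end{definition}

Our second assumption is that
\begin{itemize}
\item[(A2)] $\ft$ is strongly damped and $\nu_-\le\nu_+$.
\end{itemize}

\begin{lemma}\label{lem:parabola}
Suppose that {\rm (A1)} holds.
\begin{itemize}
\item[{\rm i)}] If there is a $\mu\in\R$ with $\ft(\mu)[u]>0$ for all
$u\in\hs\setminus\{0\}$, then {\rm (A2)} holds. In particular, it holds if
$\|VH_0^{-\frac12}\|<1$.
\item[{\rm ii)}] If {\rm (A2)} holds, then $\ft(\nu_\pm)[u]\ge0$ for all
$u\in\hs$.
\end{itemize}
\end{lemma}

\begin{proof}
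For $u\ne0$, the graph of $\R\ni\la\mapsto\ft(\la)[u]$ is a parabola with
leading coefficient $-\|u\|^2<0$. In i) it is positive at $\mu$, so it has
zeros $p_-(u)<\mu<p_+(u)$, and $\nu_-\le\mu\le\nu_+$. If
$\|VH_0^{-\frac12}\|<1$, we may take $\mu=0$. In ii) we have
$p_-(u)\le\nu_-\le\nu_+\le p_+(u)$, and the parabola is non-negative between
its zeros.
\end{proof}

\section{Semi-simplicity}
\label{sec:semi}

Here we recall why strong damping rules out associated vectors (compare
\cite[Lemma~30.13]{Mar}, \cite[Thm.~3.5]{KTW}).

\begin{proposition}\label{prop:semi}
If {\rm (A1)} holds and $\ft$ is strongly damped, then every real eigenvalue
$\nu$ of $\,T$ is semi-simple.
\end{proposition}

\begin{proof}
If $u,w$ satisfy \eqref{eq:chain}, then $\ft(\nu)[u]=0$ and
\[
  2\big((V-\nu)u,u\big)=-\ft(\nu)[w,u]=-\overline{\ft(\nu)[u,w]}=0 .
\]
By \eqref{eq:expand}, $\ft(\la)[u]=-(\la-\nu)^2\|u\|^2$. This polynomial has a
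double zero, which contradicts strong damping.
\end{proof}

\section{Positivity and simplicity of the ground states}
\label{sec:main}

We now prove the main result. All that we need to know about the Laplacian is
the familiar positivity of the Bessel kernel (see e.g.\
\cite[Sect.~V.3]{Ste}).

\begin{lemma}\label{lem:kernel}
There is a strictly positive integrable function $G$ such that
$H_0^{-\frac12}f=G*f$ for all $f\in\Ltwo$. The convolution integral converges
absolutely almost everywhere.
\end{lemma}

\begin{proof}
The Gaussian $g_s(x)=(4\pi s)^{-n/2}\e^{-|x|^2/(4s)}$ has integral $1$ and
Fourier transform $\e^{-s|\xi|^2}$. So
$G:=\int_0^\infty(\pi s)^{-1/2}\e^{-m^2s}g_s\,\rd s$ is strictly positive, has
integral $1/m$, and has Fourier transform
\[
  \int_0^\infty(\pi s)^{-1/2}\e^{-s(|\xi|^2+m^2)}\,\rd s=(|\xi|^2+m^2)^{-1/2},
\]
which is the symbol of $H_0^{-\frac12}$. By Young's inequality,
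$G*|f|\in\Ltwo$, which gives the last claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H_0=-\Delta+m^2$, and let $V$ be a real-valued multiplication operator in
$\Ltwo(\R^n)$ satisfying {\rm (A1)} and {\rm (A2)}. If
$\nu\in\{\nu_-,\nu_+\}$ is an eigenvalue of $\,T$, then $\nu$ is simple and
$\ker T(\nu)$ is spanned by a strictly positive function.
\end{theorem}

\begin{proof}
Let $0\ne u\in\ker T(\nu)$, and put
\[
  f:=H_0^{\frac12}u,\qquad v:=H_0^{-\frac12}|f|\in\hs .
\]
By Lemma~\ref{lem:kernel}, $u=G*f$ and $v=G*|f|$, so $v$ is strictly positive
and $v\ge|u|$. Moreover, $\|H_0^{\frac12}v\|=\|f\|=\|H_0^{\frac12}u\|$. Since
$\ft(\nu)[u]=0$, Lemma~\ref{lem:parabola}~ii) yields
\begin{equation}\label{eq:key}
  0\le\ft(\nu)[v]-\ft(\nu)[u]
  =-\int_{\R^n}(V-\nu)^2\big(v^2-|u|^2\big)\,\rd x\le0 .
\end{equation}
Hence $|u|=v$ almost everywhere on the set $\{V\ne\nu\}$. This set has
positive measure, because $\ft(\nu)[u]=0$ means that
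$\|(V-\nu)u\|=\|f\|>0$. So there is a point $x_0$ with
\[
  \bigg|\int_{\R^n}G(x_0-y)f(y)\,\rd y\bigg|
  =\int_{\R^n}G(x_0-y)|f(y)|\,\rd y<\infty .
\]
As $G>0$, this equality in the triangle inequality forces $f=c|f|$ almost
everywhere for a constant $c$ with $|c|=1$. Therefore $u=cv$.

Thus every non-zero element of $\ker T(\nu)$ is a multiple of a strictly
positive function. No two such elements are orthogonal, so
$\dim\ker T(\nu)=1$. By Proposition~\ref{prop:semi}, $\nu$ is simple.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thm.~5.5]{KTW}. There $V$ is a
real-valued multiplication operator, by the standing assumption of
\cite[Sect.~5]{KTW}, which satisfies (A1), $\|VH_0^{-\frac12}\|<1$ and
$\nu_-<\nu_+$. The norm bound alone implies (A2), by
Lemma~\ref{lem:parabola}~i). We use no smallness of $V$ beyond (A2), we allow
$\nu_-=\nu_+$, and we do not need the forms $\ft(\la)$ to be closed.
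\end{remark}

\begin{remark}
With $B:=|V-\nu|H_0^{-\frac12}$ we have
$\ft(\nu)[H_0^{-\frac12}f]=\|f\|^2-\|Bf\|^2$, so one could also apply an
abstract Perron-Frobenius theorem to the Birman-Schwinger operator $B^*B$. The
proof above works with the single factor $B$ instead, where equality at one
point fixes the phase of $f$. This is why we need no reduction to real
eigenfunctions, and never have to show that the comparison function solves an
equation.
\end{remark}

\section{Some admissible potentials}
\label{sec:ex}

We close with a class of potentials for which our assumptions can be checked
directly. It includes the potentials of \cite[Thm.~6.1]{KTW}.

\begin{proposition}\label{prop:hardy}
Let $n\ge3$, $\mu\in\R$ and $0\le\gamma<(n-2)/2$. If
\[
  \big(V(x)-\mu\big)^2\le m^2+\frac{\gamma^2}{|x|^2}
  \quad\text{for almost all } x\in\R^n,
\]
then {\rm (A1)} and {\rm (A2)} hold, so Theorem~{\rm\ref{thm:main}} applies.
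\end{proposition}

\begin{proof}
For $u\in\hs\setminus\{0\}$ we have $\nabla u\ne0$, and Hardy's inequality
$\|u/|x|\|\le\frac{2}{n-2}\|\nabla u\|$ gives
\[
  \|(V-\mu)u\|^2\le m^2\|u\|^2+\frac{4\gamma^2}{(n-2)^2}\|\nabla u\|^2
  <\|H_0^{\frac12}u\|^2 .
\]
This proves (A1), and (A2) follows from Lemma~\ref{lem:parabola}~i).
\end{proof}

\begin{example}[Coulomb potential]\label{ex:coulomb}
Let $n=3$ and $V(x)=-\gamma/|x|$ with $0<\gamma<\frac12$. Then
Proposition~\ref{prop:hardy} applies with $\mu=0$, and
$\|VH_0^{-\frac12}\|\le2\gamma<1$. Here the ground state is known explicitly
(see \cite[Example~6.4]{KTW}): if $s\in(0,\frac12)$ solves $s(1-s)=\gamma^2$,
then $\nu_+=m\sqrt{1-s}$, with eigenfunction
$u(x)=|x|^{-s}\e^{-m\sqrt s\,|x|}$.
\end{example}

\begin{remark}
In Theorem~\ref{thm:main}, $V$ cannot be replaced by an arbitrary symmetric
operator, even if $\|VH_0^{-\frac12}\|<1$ and $\nu_-<\nu_+$. Take $V$ and $u$
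from Example~\ref{ex:coulomb}, and let $U$ be the unitary Fourier multiplier
with symbol $\operatorname{sgn}\xi_1$. Since $U$ commutes with $H_0$, the
operator $UVU^{-1}$ satisfies the same norm bound as $V$ and has the pencil
$UT(\la)U^{-1}$, with the same $\nu_\pm$. But the eigenspace of this pencil at
$\nu_+$ is spanned by the odd function $Uu$.
\end{remark}

\end{document}
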